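# A short proof that random generalised power series are irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero, Lavi, L'Innocente and Mantova proved that random series in $K((\mathbb R^{\le0}))$ are irreducible when the Cantor normal form of their degree has one of two special shapes. We give a short proof that works in every positive degree, and so also settles the two conjectures in their paper. The proof is a single induction and does not use Cantor normal forms.

## 1. Introduction

Let $K$ be a field of characteristic $0$. A *series* is an element $b=\sum_{x\le0}b(x)t^x$ of the ring $R=K((\mathbb R^{\le0}))$, so its support is a well-ordered set of non-positive reals. The units of $R$ are the nonzero constants.

Write $\operatorname{ot}b$ and $\sup b$ for the order type and the supremum of the support. The *degree* $\deg b$ is the largest ordinal $\alpha$ with $\omega^\alpha\le\operatorname{ot}b$, and $\deg0=-\infty$. Let $P_\alpha$ be the set of series with $\operatorname{ot}b=\omega^\alpha$ and $\sup b=0$.

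Following [FLLM], call $b$ *random* if one of the following holds:

- the nonzero points of the closure of its support are linearly independent over $\mathbb Q$;
- the family $(b(x):x\in\operatorname{supp}b)$ is algebraically independent over $\mathbb Q$.

We need only one consequence of randomness (Lemma 1). Call $b$ *free* if it satisfies no relation

$$k_1b(x_1+y)+\dots+k_nb(x_n+y)=0\qquad\text{for all }y\in(-\varepsilon,0),\tag{$*$}$$

where $n\ge1$, $\varepsilon>0$, $k_i\in K^\times$, and the $x_i$ are distinct accumulation points of $\operatorname{supp}b$.

**Theorem.** *Let $b$ be a random, or more generally a free, series of degree $\alpha\ge1$.*

*(a) If $\deg r<\alpha$ and $\sup(b+r)=0$, then $b+r$ is irreducible.*

*(b) If $b\in P_\alpha$, then $b$ is not a $K$-linear combination of reducible series of order type $\omega^\alpha$ and series of smaller order type.*

For $b\in P_\alpha$ the condition $\sup(b+r)=0$ is automatic, because every nonempty final segment of $\operatorname{supp}b$ has order type $\omega^\alpha$.

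### Previous results

Berarducci [B, Thm. 10.5] proved that every member of $P_\alpha$ is irreducible when $\alpha$ is a power of $\omega$. L'Innocente and Mantova extended this criterion in [LM2, Thm. E]. Irreducible members of $P_2$ were found by Pommersheim and Shahriari [PS], and of $P_3$ by L'Innocente and Mantova [LM1].

The strongest results on random series that I know are Theorems 1.4 and 1.8 of Fornasiero, Lavi, L'Innocente and Mantova [FLLM], and I know no other proof of them. For random $b$ they give:

- (a) and (b) when $\alpha=\omega^{\beta_1}+\omega^{\beta_2}+k$, with $\beta_1\ge\beta_2$ and $k$ finite;
- (a) when $\alpha=\omega^{\beta_1}+\dots+\omega^{\beta_n}$, with $\beta_1\ge\beta_2\ge\beta_3>\dots>\beta_n$.

Their proof uses a hereditary independence relation, Berarducci's Leibniz rule, estimates on sets of exceptional points, and four separate arguments according to the shape of $\alpha$. For series outside $P_\alpha$ it also uses the theory of maximal finite-support divisors from [LM2]. The first case left open is $\alpha=\omega\cdot3+2$.

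### What is new

The Theorem contains both theorems of [FLLM] and has no restriction on the shape of $\alpha$. It proves their Conjecture 1.9, with the provisos $\alpha\ge1$ and $\sup(b+r)=0$. Both provisos are necessary: $1+t^{-1}$ is random and reducible, and a nonzero series with negative supremum is reducible. Their Conjecture 1.10 follows in Section 5.

The simplification comes from one change. Instead of working modulo the *vector space* of germs of rank less than $\alpha$, we work modulo the *ring* that these germs generate. The error terms in the product formula then lie in this ring automatically, so their ranks never need to be estimated.

Germs and the product formula are due to Berarducci. The devices of finding a dependence in a finitely generated module and of passing to an isolated point appear, in a special case, in [FLLM, §4.2]. No result of [FLLM] is used.

The proof occupies Sections 2–4. Apart from textbook facts, it quotes one result, which [FLLM] also uses. This is the degree formula [LM2, Thm. D]: for nonzero $p,q\in R$,

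$$\deg(pq)=\deg p\oplus\deg q.\tag{D}$$

Here $\oplus$ is the natural sum of ordinals, which is strictly increasing in each argument. The optional Section 6 removes even this citation.

## 2. Germs

Let $J$ be the ideal of series whose coefficients vanish on some interval $(-\varepsilon,0]$. The ring of *germs* is $G=R/J$. For a series $a$ and $x\le0$, put

$$a^{|x}=\sum_{y\le0}a(x+y)t^y,\qquad [a]_x=a^{|x}+J\in G,\qquad [a]=[a]_0 .$$

Then $[a^{|x}]_y=[a]_{x+y}$. "For small $y$" will mean "for all $y$ in some interval $(-\varepsilon,0]$". If $[a]=[a']$, then $[a]_y=[a']_y$ for small $y$.

Let $E(a)$ be the closure of $\operatorname{supp}a$. It is compact and well ordered, so its points can be approached within it only from the left. We have $[a]_x\ne0$ exactly when $x\in E(a)$.

**The product formula** [B, Lem. 7.5] states that

$$[ab]_x=\sum_{y+z=x}[a]_y\,[b]_z\qquad(y,z\le0),\tag{1}$$

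with finitely many nonzero terms.

We recall the proof. By well-ordering, only finitely many pairs $(y,z)$ in $C=E(a)\times E(b)$ have sum $x$. Choose disjoint boxes $(y-\varepsilon,y]\times(z-\varepsilon,z]$ at these pairs. The boxes meet $C$ in relatively open sets. So by compactness, for small $w$, every pair in $C$ with sum $x+w$ lies in one of them. The box at $(y,z)$ contributes exactly $(a^{|y}b^{|z})(w)$ to the coefficient $(ab)(x+w)$. This proves (1).

**Rank.** Let $E\subset\mathbb R$ be compact and well ordered. The *rank* of $x\in E$ is its Cantor–Bendixson rank: the stage at which $x$ is removed when isolated points are deleted repeatedly and transfinitely. Isolated points have rank $0$, and points outside $E$ have rank $-\infty$. We use the following standard facts.

- **(R1)** The rank of a point in a finite union is the maximum of its ranks in the parts.
- **(R2)** If $x$ has rank $\alpha\ge0$, all other points near $x$ have rank $<\alpha$. For each ordinal $\beta<\alpha$, the points of rank $\beta$ accumulate at $x$.
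- **(R3)** For $a\neq0$, the largest rank in $E(a)$ is $\deg a$, and it is attained at finitely many points. If $\operatorname{ot}a=\omega^\alpha$, it is attained only at $\sup a$.

For (R3), recall that the points of rank $\ge\alpha\ge1$ are the suprema of the initial segments of $\operatorname{supp}a$ of order type $\omega^\alpha\xi$ with $\xi\ge1$.

The *rank of the germ* $[a]_x$ is the rank of $x$ in $E(a)$. It depends only on the germ. By (R1), the rank of a linear combination of germs is at most the maximum of their ranks. If $[a]_x$ has rank $\le0$, it is the constant $a(x)$.

**Definition.** For $\alpha\ge1$, let $S_\alpha$ be the subring of $G$ generated by the germs of rank $<\alpha$. A series $b$ is *$\alpha$-independent* if the family of germs $[b]_x$, indexed by the points $x$ of rank $\alpha$ in $E(b)$, is $K$-linearly independent modulo the subspace $S_\alpha$.

We show in turn that random series are $1$-independent, that $1$-independence implies $\alpha$-independence for every $\alpha$, and that independence in the top rank gives irreducibility.

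## 3. Independence

**Lemma 1.** *Random series are free, and free series are $1$-independent.*

*Proof.* Since $S_1=K$, a dependence modulo $S_1$ among germs of $b$ of rank $1$ gives a relation $(*)$. This proves the second claim.

For the first, suppose that $b$ satisfies $(*)$. Shrink $\varepsilon$ so that the intervals $(x_i-\varepsilon,x_i]$ are disjoint. The set $Y=\{y\in(-\varepsilon,0):b(x_1+y)\ne0\}$ is infinite.

Take $y\in Y$. By $(*)$, $b(x_j+y)\neq0$ for some $j\ne1$. Then
$$(x_1+y)-x_1-(x_j+y)+x_j=0$$
is a relation among four distinct points of $E(b)$. So $E(b)\setminus\{0\}$ is linearly dependent over $\mathbb Q$.

Next, let $L$ be the field generated by the coefficients $b(x)$ with $x\notin x_1+Y$. By $(*)$, the infinite family $(b(x_1+y))_{y\in Y}$ lies in $L(k_1,\dots,k_n)$, which has finite transcendence degree over $L$. So the nonzero coefficients of $b$ are algebraically dependent over $\mathbb Q$. Hence $b$ is not random in either sense. ∎

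In the next two lemmas, $\beta\ge1$ is any ordinal.

**Lemma 2.** *If $[a]=g_1\cdots g_n$ with each $g_i$ of rank $\le\beta$, then for small $y$ the germ $[a]_y$ is an $S_\beta$-linear combination of the subproducts $\prod_{i\in I}g_i$, where $I\subseteq\{1,\dots,n\}$. Consequently:*

*(i) if $[a]\in S_\beta$, then $[a]_y\in S_\beta$ for small $y$;*

*(ii) if $[a]\in S_{\beta+1}$, then the germs $[a]_y$, for small $y$, all lie in one finitely generated $S_\beta$-module.*

*Proof.* Write $g_i=[c_i]$. For small $y$, formula (1) gives
$$[a]_y=\sum_{y_1+\dots+y_n=y}[c_1]_{y_1}\cdots[c_n]_{y_n},$$
with all $y_i\in[y,0]$. A factor with $y_i=0$ equals $g_i$. A factor with $y_i<0$ has rank $<\beta$ by (R2), so it lies in $S_\beta$. This proves the first assertion.

Every element of $S_{\beta+1}$ is a finite sum of such products $g_1\cdots g_n$, which gives (ii). For an element of $S_\beta$ the $g_i$ can all be taken of rank $<\beta$, which gives (i). ∎

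**Lemma 3.** *If germs $g_1,\dots,g_n$ of rank $\le\beta$ are $K$-linearly independent modulo $S_\beta$, then they are linearly independent over the ring $S_\beta$.*

*Proof.* Write $g_i=[c_i]$. Suppose that $\sum_i[a_i]g_i=0$, with $[a_i]\in S_\beta$ not all zero. The set $\bigcup_iE(a_i)$ contains $0$, so it has an isolated point $y$ in every interval $(-\varepsilon,0]$, possibly $y=0$. At such a point the germs $[a_i]_y$ are the constants $a_i(y)$, and they are not all zero. If $\varepsilon$ is small enough, (1) gives
$$0=\Big[\sum_ia_ic_i\Big]_y=\sum_ia_i(y)\,g_i+\sum_i\sum_{y\le z<0}[a_i]_{y-z}\,[c_i]_z .$$
The double sum lies in $S_\beta$ by Lemma 2(i) and (R2). So $\sum_ia_i(y)g_i\in S_\beta$, a contradiction. ∎

Recall that a finitely generated module over a nonzero commutative ring contains no infinite linearly independent family. Indeed, $N$ homogeneous linear equations in $N+1$ unknowns over such a ring always have a nontrivial solution [L, §1D].

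**Proposition 4.** *A $1$-independent series $b$ is $\alpha$-independent for every $\alpha\ge1$.*

*Proof.* We use induction on $\alpha$. Let $\alpha>1$, and suppose there are distinct points $x_1,\dots,x_n$ of rank $\alpha$, with $n\ge1$, and $k_i\in K^\times$ such that
$$a=\sum_ik_i\,b^{|x_i}\qquad\text{satisfies}\qquad[a]\in S_\alpha .$$
The germ $[a]$ is a polynomial in finitely many germs of rank $<\alpha$. So $[a]\in S_{\beta+1}$ for some $\beta$ with $1\le\beta<\alpha$. By Lemma 2(ii), there is $\varepsilon>0$ such that the germs
$$[a]_y=\sum_ik_i\,[b]_{x_i+y}\qquad(-\varepsilon<y<0)$$
lie in a finitely generated $S_\beta$-module. Shrink $\varepsilon$ so that the intervals $(x_i-\varepsilon,x_i]$ are disjoint.

Let $Y$ be the set of points of $(-\varepsilon,0)$ that have rank $\beta$ in $\bigcup_iE(b^{|x_i})$. The point $0$ has rank $\alpha$ in this union, so $Y$ is infinite by (R2).

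For $y\in Y$, (R1) shows that all the germs $[b]_{x_i+y}$ have rank $\le\beta$ and at least one has rank $\beta$. Thus $[a]_y$ has rank $\le\beta$, and modulo $S_\beta$ it is a nontrivial linear combination of germs of $b$ at points of rank $\beta$. Different $y$ involve disjoint sets of points.

Since $b$ is $\beta$-independent, the infinite family $([a]_y)_{y\in Y}$ is $K$-linearly independent modulo $S_\beta$. By Lemma 3 it is linearly independent over $S_\beta$. This is impossible in a finitely generated module. ∎

## 4. Irreducibility

**Proposition 5.** *If $c$ is $\alpha$-independent, $\deg c=\alpha\ge1$ and $\sup c=0$, then $c$ is irreducible.*

*Proof.* The series $c$ is not constant, so it is not a unit. Fix a point $x$ of rank $\alpha$ in $E(c)$, and let $c=pq$ with $\deg p\le\deg q$.

If $\deg q<\alpha$, then all germs of $p$ and $q$ lie in $S_\alpha$. By (1) so does $[c]_x$, contrary to independence. Hence (D) forces $\deg q=\alpha$ and $\deg p=0$. In particular $p$ has finite support, and $[p]_y=p(y)$ for all $y$.

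By independence, there is a $K$-linear map $\lambda:G\to K$ that vanishes on $S_\alpha$ and on every $[c]_y$ with $y\ne x$, and has $\lambda([c]_x)=1$. Applying $\lambda$ to (1) at every point gives
$$t^x=\sum_y\lambda([c]_y)\,t^y=p\cdot\sum_y\lambda([q]_y)\,t^y .$$
The last sum is finite by (R3). Comparing least and greatest exponents shows that $p$ is a monomial $kt^z$. Since $\sup c=0$, we have $z=0$. So $p$ is a unit. ∎

**Proof of the Theorem.** By Lemma 1 and Proposition 4, $b$ is $\alpha$-independent.

(a) All germs of $r$ have rank $<\alpha$. So $b+r$ has degree $\alpha$, the same points of rank $\alpha$ as $b$, and the same germs as $b$ modulo $S_\alpha$. Proposition 5 therefore applies to $b+r$.

(b) The point $0$ has rank $\alpha$ in $E(b)$, so $[b]\notin S_\alpha$. It suffices to show that $[c]\in S_\alpha$ for every series $c$ allowed in the linear combination. This is clear if $\operatorname{ot}c<\omega^\alpha$. If $\operatorname{ot}c=\omega^\alpha$ and $[c]\notin S_\alpha$, then by (R3) the point $0$ is the unique point of rank $\alpha$ in $E(c)$. So $c$ is $\alpha$-independent and $\sup c=0$, and $c$ is irreducible by Proposition 5. ∎

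## 5. Complements

**Corollary.** *Every infinite well-ordered set $A\subset\mathbb R^{\le0}$ with supremum $0$ is the support of an irreducible series. For $0<\alpha<\omega_1$, the span of the reducible members of $P_\alpha$ has infinite codimension in the span of $P_\alpha$.*

The second statement is Conjecture 1.10 of [FLLM]. (For uncountable $\alpha$, the set $P_\alpha$ is empty.)

*Proof.* The set $A$ is countable. Enumerate it without repetition, in any order, as $s_1,s_2,\dots$, and put $b=\sum_m m!\,t^{s_m}$.

Suppose that $b$ satisfies $(*)$. Apply a $\mathbb Q$-linear map $K\to\mathbb Q$ that does not kill $k_1$, and discard zero terms. We may then assume that all $k_i\in\mathbb Q^\times$. For each $y$, the nonzero terms of $(*)$ have the form $k_i\,m_i!$ with distinct $m_i$. The largest $m_i$ is unbounded as $y$ varies, and when it is large its term outweighs all the others together. This is a contradiction. So $b$ is free, and hence irreducible.

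Now take $A$ of order type $\omega^\alpha N$. Cut $b$ into $N$ consecutive blocks of order type $\omega^\alpha$, and translate each to have supremum $0$. This gives $N$ members of $P_\alpha$. Up to additive constants, their germs at $0$ are the $N$ germs of $b$ of rank $\alpha$, so they are independent modulo $S_\alpha$. By the proof of (b), every reducible member of $P_\alpha$ has its germ at $0$ in $S_\alpha$. So the codimension is at least $N$, for every $N$. ∎

**Hereditary independence.** In [FLLM, §3], randomness is also relaxed to a relation $Q(b_1,\dots,b_n)$. Our proof covers that version too. Let the germs $[b_i]$ have a common rank $\alpha\ge1$ (the rank is written $\deg_J$ there). By its definition, $Q$ gives the following.

1. The $[b_i]$ are linearly independent modulo the germs of rank $<\alpha$.
2. Unless $\alpha$ is a power of $\omega$, there are $\varepsilon>0$ and $1\le\beta_0<\alpha$ with this property: for $\beta_0\le\beta<\alpha$, the relation $Q$ holds for every finite family of series $b_i^{|y}$, indexed by distinct pairs $(i,y)$ with $-\varepsilon<y<0$ and $[b_i]_y$ of rank $\beta$.

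It follows by induction that the $[b_i]$ are independent modulo $S_\alpha$. If $\alpha$ is a power of $\omega$, the series of degree $<\alpha$ form a ring by (D). Then $S_\alpha$ consists exactly of the germs of rank $<\alpha$, and condition 1 is the claim. Otherwise, repeat the proof of Proposition 4 with $b_i$ in place of $b^{|x_i}$, taking $\beta\ge\beta_0$. Condition 2 and the induction hypothesis supply the independence needed in rank $\beta$.

Hence, if $b_1,\dots,b_n\in P_\alpha$ satisfy $Q$, conclusion (b) holds for each of their nontrivial linear combinations. By Proposition 5, $c=\sum_i b_it^{x_i}+r$ is irreducible whenever the $x_i\le0$ are distinct, $\deg r<\alpha$ and $\sup c=0$.

## 6. The degree formula can be avoided

The proof of the Theorem used (D) only in Proposition 5. We now prove that proposition without (D), so that the Theorem depends on no earlier result about factorisation in $R$.

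We first strengthen Lemma 3. The argument is modelled on the classical proof of Ostrowski's theorem on the algebraic independence of antiderivatives.

**Lemma 6.** *Under the hypotheses of Lemma 3, the germs $g_1,\dots,g_n$ are algebraically independent over $S_\beta$.*

*Proof.* Write $g_i=[c_i]$ and use multi-index notation. Suppose that $F=\sum_I[a_I]X^I\in S_\beta[X_1,\dots,X_n]$ is a nonzero polynomial with $F(g)=0$, of least possible total degree $d$. Then $d\ge1$.

For small $y$, expand $0=[\sum_Ia_Ic^I]_y$ by (1), and replace each factor $[c_i]_0$ by $X_i$. The remaining factors lie in $S_\beta$, by Lemma 2(i) and (R2). We obtain a polynomial $F_y$ over $S_\beta$, of degree $\le d$, with $F_y(g)=0$. For $|I|=d$, its coefficient of $X^I$ is $[a_I]_y$.

As in Lemma 3, choose $y$ small and isolated in $\bigcup_{|I|=d}E(a_I)$, and replace $F$ by $F_y$. We may thus assume that the series $a_I$ with $|I|=d$ are constants, not all zero.

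Form $F_y$ for this new $F$. For small $y<0$ it has degree $<d$, so it is zero by minimality. For $|H|=d-1$, its coefficient of $X^H$ is $[h]_y$, where
$$h=a_H+\sum_i(H_i+1)\,a_{H+e_i}\,c_i$$
and $e_i$ is the $i$th unit vector. So $h(y)=0$ for small $y<0$, which means that $[h]\in K$. Therefore $\sum_i(H_i+1)a_{H+e_i}\,g_i\in S_\beta$. By independence and characteristic $0$, every $a_{H+e_i}$ is zero. As $H$ was arbitrary, all $a_I$ with $|I|=d$ vanish, a contradiction. ∎

For each $\beta\ge1$, choose a maximal set $B_\beta$ of germs of rank $\beta$ that is linearly independent modulo $S_\beta$. Then $S_{\beta+1}=S_\beta[B_\beta]$. Also $S_1=K$, and at limit ordinals $S_\beta$ is the union of the earlier rings. By Lemma 6, $G$ is a polynomial ring over $K$ in the *variables* $\bigcup_\beta B_\beta$. In particular, $G$ is a domain.

(I recall that polynomiality results of this kind were announced by D. Abramov in 2026, in computer-formalised work on Conway's refinement conjecture. I have not been able to consult that work, and I claim no priority for this consequence of Lemma 6.)

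Order the variables totally, with smaller ranks first. For a variable $X$, let $G_X$ be the $K$-algebra generated by the smaller variables. If $X\in B_\beta$, then $S_\beta\subseteq G_X$. We have the following local property.

> **(†)** If $[a]_x$ lies in $G_X[X]$ and has degree $\le d$ in $X$, then the same holds for $[a]_y$ for all $y$ near $x$.

To the left of $x$, this is the first assertion of Lemma 2, applied to each monomial of $[a^{|x}]$. Immediately to the right of $x$, the germs are zero.

*Second proof of Proposition 5.* Choose $B_\alpha$ to contain the germs of $c$ of rank $\alpha$. By (1), the map
$$T:R\to G((\mathbb R^{\le0})),\qquad T(a)=\sum_y[a]_y\,t^y,$$
is multiplicative. The support of $T(a)$ is $E(a)$.

Let $c=pq$. Some germ of $p$ or $q$ is nonconstant, since this is true of $c$. By (†) and the compactness of $E(p)$ and $E(q)$, there is a largest variable $X$ occurring in the germs of $p$ and $q$, and it occurs with bounded degree. So $T(p)$ and $T(q)$ are nonzero polynomials in $X$ over the domain $D=G_X((\mathbb R^{\le0}))$, not both of degree $0$. Their product $T(c)\in D[X]$ therefore has positive degree. Thus $X$ is also the largest variable occurring in the germs of $c$.

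The germs of $c$ of rank $\alpha$ are distinct members of $B_\alpha$, and its other germs lie in $S_\alpha$. Hence $X=[c]_x$ for exactly one $x$, and $T(c)\in t^xX+D$. After exchanging $p$ and $q$ if necessary, we get
$$T(p)\in D,\qquad T(q)\in uX+D,\qquad T(p)\,u=t^x$$
for some $u\in D$.

The support of $u$ is $\{y:[q]_y\notin G_X\}$, which is closed by (†) with $d=0$. So both $T(p)$ and $u$ have a greatest exponent as well as a least one. Comparing these exponents in $T(p)u=t^x$ shows that $E(p)$ is a single point. Since $\sup c=0$, that point is $0$, and $p$ is a unit. ∎
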